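\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the anti-Ramsey threshold for dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuperwasser proved that if a graph $H$ has maximum $2$-density $m_2(H) \ge 19$, then $n^{-1/m_2(H)}$ is the threshold for every proper edge-colouring of $G_{n,p}$ to contain a rainbow copy of $H$. We give a shorter proof, which works whenever $m_2(H) \ge 8$. It splits a sparse graph into three parts and counts the edges of a rainbow subgraph in each. Our proof of the lower bound needs nothing beyond the theorems of Hall and Vizing and the union bound.
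\end{abstract}

\maketitle

\section{Introduction}

A subgraph of an edge-coloured graph is \emph{rainbow} if no colour appears on it twice. A graph $G$ is \emph{anti-Ramsey} for a graph $H$ if there is no way to properly colour the edges of $G$ without creating a rainbow copy of $H$.

The study of this property in the binomial random graph $G_{n,p}$ goes back to R\"odl and Tuza~\cite{RodTuz92}, who considered cycles. As in the random Ramsey theorem of R\"odl and Ruci\'nski~\cite{RodRuc95}, one expects the transition to happen when a typical edge begins to lie in a copy of $H$. For $H$ with at least two edges, the relevant parameter is the \emph{maximum $2$-density}
\[ m_2(H) \coloneqq \max \left\{ \frac{e_{J} - 1}{v_{J} - 2} \colon J \subseteq H,\ v_{J} \ge 3 \right\}. \]
Kohayakawa, Konstadinidis, and Mota confirmed one half of this prediction.

\begin{thm}[\cite{KohKonMot14}]
\label{thm:1-statement}
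Every graph $H$ has a constant $c_1$ such that, for $p \ge c_1 n^{-1/m_2(H)}$, the probability that $G_{n,p}$ is anti-Ramsey for $H$ tends to $1$.
\end{thm}

The other half can fail because of a single small graph. Write $m(G)$ for the maximum of $e_J/v_J$ over all nonempty $J \subseteq G$. If $m(G) \le m_2(H)$, then for every $c>0$ the graph $G$ appears in $G_{n,p}$ at $p = cn^{-1/m_2(H)}$ with probability bounded away from zero. A matching lower bound therefore requires that no such $G$ be anti-Ramsey for $H$. It is known that there are no further obstructions when $H$ is \emph{strictly $2$-balanced}, that is, when all its proper subgraphs have smaller maximum $2$-density.

\begin{thm}[Nenadov--Person--\v{S}kori\'c--Steger~\cite{NenPerSkoSte17}, Behague--Hancock--Hyde--Letzter--Morrison~\cite{BehHanHydLetMor24}]
\label{thm:reduction}
Let $H$ be strictly $2$-balanced, with $e_H \ge 5$ and $m_2(H) > 1$. Suppose that no graph $G$ with $m(G) \le m_2(H)$ is anti-Ramsey for $H$. Then there is $c_0 > 0$ such that, for $p \le c_0 n^{-1/m_2(H)}$, the probability that $G_{n,p}$ is anti-Ramsey for $H$ tends to $0$.
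\end{thm}

This approach located the threshold for large cliques and long cycles~\cite{NenPerSkoSte17} and for sufficiently sparse strictly $2$-balanced regular graphs~\cite{BehHanHydLetMor24}. Its order of magnitude is $n^{-1/m_2(H)}$ for all cliques~\cite{KohMotParSch23} and cycles~\cite{BarCavMotPar20} on at least five vertices. It is smaller for $K_3$, $C_4$, and $K_4$, and for the infinite families found in~\cite{AraMarMatMenMorMot24,KohKonMot18}. Kuperwasser~\cite{Kup25} showed that dense graphs are never exceptions, by proving the following theorem under the assumption $m_2(H) \ge 19$. Our purpose is to give a simpler proof, which also lowers the constant.

\begin{thm}[anti-Ramsey threshold]
\label{thm:threshold}
If $m_2(H) \ge 8$, then there are constants $0 < c_0 < c_1$ such that
\[ \lim_{n \to \infty} \Pr \left(\text{$G_{n,p}$ is anti-Ramsey for $H$}\right) =
\begin{cases}
1, & p \ge c_1 n^{-1/m_2(H)}, \\
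0, & p \le c_0 n^{-1/m_2(H)}.
\end{cases} \]
\end{thm}

As in~\cite{Kup25}, the upper bound is Theorem~\ref{thm:1-statement}, and the work lies in a deterministic colouring statement.

\begin{thm}
\label{thm:deterministic}
Let $m \ge 8$ be a real number. Every graph $G$ with $m(G) \le m$ has a proper edge-colouring in which each rainbow subgraph $J$ with $v_J \ge 3$ satisfies $e_J < m(v_J - 2)$.
\end{thm}

\begin{remark}
Taking $m = m(G)$ recovers \cite[Theorem~1.4]{Kup25}, with $8$ in place of $18$. Since we bound $e_J$ rather than $e_J - 1$, we may also take $m$ slightly larger than $m_2(H)$. With this room, Theorem~\ref{thm:reduction} can be replaced by a direct union bound, which we give in Section~\ref{sec:reduction}. A reader content to quote Theorem~\ref{thm:reduction} may skip that section.
\end{remark}

The proof in~\cite{Kup25} fixes a degenerate ordering of $G$ and removes about $m(G)$ forests that respect it, one matching argument at a time. It estimates their degrees by a harmonic sum, and then distinguishes two cases according to how far $H$ is from being degenerate. Our main observation is that the ordering is better chosen \emph{last}. A three-line greedy argument, Lemma~\ref{lem:order}, then takes the place of the iteration and the harmonic sum, and one inequality handles all $H$ at once.

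\section{The proof}

Call a graph \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ later neighbours. We keep the colouring strategy of~\cite{Kup25}: use few colours on a part of bounded degree, so that a rainbow subgraph must lie mostly in the degenerate remainder. A $k$-degenerate graph on $v \ge k$ vertices has at most $kv - \binom{k+1}{2}$ edges, because its last $k$ vertices have at most $k-1, \dots, 1, 0$ later neighbours. This saving is quadratic in $k$, whereas all our losses will be linear.

\subsection{The decomposition}
We need three parts, the last of which accounts for the fractional part of the density.

\begin{prop}
\label{prop:decomp}
Let $m = k + \eps$, where $k$ is a positive integer and $\eps \in [0,1)$, and let $t = \lceil m/(1-\eps) \rceil$. The edges of any graph $G$ with $m(G) \le m$ can be partitioned into graphs $A$, $B$, and $F$ such that
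\begin{enumerate}[label=(\alph*)]
\item \label{item:A} $A$ is $k$-degenerate;
\item \label{item:B} $\Delta(B) \le k$;
\item \label{item:F} $\Delta(F) \le t+1$, and no subgraph of $F$ has more edges than vertices.
\end{enumerate}
\end{prop}

The first two parts come from the following lemma.

\begin{lemma}
\label{lem:order}
If a graph has an orientation with all out-degrees at most $k$, then its edges can be partitioned into a $k$-degenerate graph $A$ and a graph $B$ with $\Delta(B) \le k$.
\end{lemma}

The ordering in its proof is a familiar device for finding feedback arc sets; see, e.g.,~\cite{EadLinSmy93}. Laso\'n, Bosek, Gutowski, and Przyby{\l}o~\cite{LasBosGutPrz26} recently obtained the sharp bound $\Delta(B) \le k-1$ for graphs of arboricity $k$, by a much longer argument.

The construction of $F$ is not new. It is a weak form of the pseudoforest theorem of Fan, Li, Song, and Yang~\cite{FanLiSonYan15}, obtained by combining Hakimi's orientation~\cite{Hak65} with one step of the matching argument of \cite[Lemma~2.2]{Kup25} (see also Gao and Yang~\cite{GaoYan23}). This combination is mentioned in~\cite{Kup25} but not used, since the orientation need not come from an ordering. Lemma~\ref{lem:order} removes that objection. We prove everything in full.

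\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
Hall's theorem, applied with $c$ copies of each element, says the following. If a finite family of sets $(S_x)_{x \in X}$ satisfies $|Y| \le c \, |\bigcup_{x \in Y} S_x|$ for all $Y \subseteq X$, then each $x$ can pick an element of $S_x$ so that no element is picked more than $c$ times.

Any set $Y$ of edges of $G$ covers at least $|Y|/m \ge |Y|/(k+1)$ vertices. So each edge can pick one of its ends, with no vertex picked more than $k+1$ times. Direct every edge away from the end it picked; all out-degrees are then at most $k+1$.

Let $X$ be the set of vertices of out-degree exactly $k+1$. For $Y \subseteq X$, let $N^+(Y)$ be the set of all out-neighbours of vertices in $Y$. The out-edges of the vertices in $Y$ lie inside $Y \cup N^+(Y)$, so
\[ (k+1)|Y| \le m|Y| + m|N^+(Y)|. \]
As $k+1-m = 1-\eps$, this gives $|Y| \le t|N^+(Y)|$. Hence each vertex of $X$ can pick an out-neighbour, with no vertex picked more than $t$ times. Let $F$ consist of the corresponding edges. Its out-degrees are at most $1$ and its in-degrees are at most $t$, which gives~\ref{item:F}. In $G \setminus F$ all out-degrees are at most $k$, and Lemma~\ref{lem:order} supplies $A$ and $B$.
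\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
The in-degrees and the out-degrees of a digraph have the same sum, so some vertex has in-degree at most its out-degree. Put this vertex first, delete it, and repeat. In the resulting order, each vertex receives at most as many edges from later vertices as it sends to later vertices.

Let $A$ consist of the edges that point forwards and $B$ of those that point backwards. The order shows that $A$ is $k$-degenerate. The degree in $B$ of a vertex $u$ is the number of edges it sends to earlier vertices plus the number it receives from later ones. By the choice of the order, this is at most the out-degree of $u$, and so at most $k$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:deterministic} and~\ref{thm:threshold}}

It remains to colour the three parts and count.

\begin{proof}[Proof of Theorem~\ref{thm:deterministic}]
Take $k, \eps, t$ and $A, B, F$ as in Proposition~\ref{prop:decomp}, and note that $k \ge 8$. By Vizing's theorem, we can properly colour $B$ with $k+1$ colours and $F$ with $t+2$ other colours. Give each edge of $A$ a colour of its own. The resulting colouring of $G$ is proper.

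Let $J$ be a rainbow subgraph with $v \ge 3$ vertices. If $v < k$, then $e_J \le \binom{v}{2} \le v(v-2) < m(v-2)$, so assume that $v \ge k$. Then
\begin{align*}
e_{J \cap A} &\le kv - \binom{k+1}{2}, \\
e_{J \cap B} &\le k+1, \\
e_{J \cap F} &\le \min\{v,\, t+2\} \le \eps v + (1-\eps)(t+2) < \eps v + m + 3(1-\eps).
\end{align*}
Adding these bounds and using $m = k + \eps$, we obtain
\[ e_J < m(v-2) + 4(k+1) - \binom{k+1}{2} = m(v-2) - \frac{(k+1)(k-8)}{2} \le m(v-2). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Theorem~\ref{thm:1-statement} gives $c_1$. For the lower bound we may replace $H$ by a minimal subgraph with the same maximum $2$-density, since a colouring with no rainbow copy of that subgraph has no rainbow copy of $H$. Thus $H$ is strictly $2$-balanced, and
\[ m \coloneqq \frac{e_H}{v_H - 2} > \frac{e_H - 1}{v_H - 2} = m_2(H) \ge 8. \]
By Theorem~\ref{thm:deterministic}, no graph $G$ with $m(G) \le m$ is anti-Ramsey for $H$. Now $c_0$ is given by Theorem~\ref{thm:reduction}, or by its special case proved below, and we may decrease it so that $c_0 < c_1$.
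\end{proof}

\subsection{The reduction}
\label{sec:reduction}

To make the lower bound self-contained, we prove the weak form of Theorem~\ref{thm:reduction} that was just used. The proof in~\cite{BehHanHydLetMor24,NenPerSkoSte17} breaks $G_{n,p}$ into blocks of bounded size. When $m$ is strictly larger than $m_2(H)$, pieces of logarithmic size are good enough. We bound their size by an exploration adapted from Kuperwasser and Samotij~\cite[Section~3]{KupSam23}, from whom we also take the idea of recording it by a monotone sequence.

\begin{lemma}
\label{lem:reduction}
Let $H$ be strictly $2$-balanced and let $m > m_2(H) > 1$. Suppose that no graph $G$ with $m(G) \le m$ is anti-Ramsey for $H$. Then there is $c_0 > 0$ such that, for $p \le c_0 n^{-1/m_2(H)}$, the probability that $G_{n,p}$ is anti-Ramsey for $H$ tends to $0$.
\end{lemma}

\begin{proof}
Write $\mu = m_2(H)$ and $\ell = \lceil \log_2 n \rceil$, and set $c_0 = (24 \, e_H 4^{e_H})^{-1}$. Link two edges of $G_{n,p}$ if they lie in a common copy of $H$, and call the subgraph formed by a connected class of edges a \emph{cluster}. Each copy of $H$ lies in one cluster, and different clusters can be coloured with disjoint sets of colours. So it suffices to show that, with probability $1 - o(1)$, every cluster $C$ has $m(C) \le m$.

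First, the probability that some set of $s \le v_H \ell$ vertices spans more than $ms$ edges is, for large $n$, at most
\[ \sum_{s=1}^{v_H \ell} n^s (s^2 p)^{ms} \le \sum_{s \ge 1} \left( (v_H \ell)^{2m} \, n^{1 - m/\mu} \right)^s = o(1). \]
It remains to rule out a cluster $C$ with more than $v_H \ell$ vertices.

Given such a cluster, we grow graphs $C_0 \subset \dots \subset C_\ell \subseteq C$, where $C_0$ is a single edge. We list their edges in order of arrival, breaking ties by a fixed order on $E(K_n)$. At step $i \le \ell$, the graph $C_{i-1}$ will have at most $v_H \ell$ vertices, so some copy of $H$ in $C$ shares an edge with $C_{i-1}$ without being contained in it. Choose such a copy $H_i$ through the earliest possible edge of the list, let $a_i$ be the position of that edge, and put $C_i = C_{i-1} \cup H_i$. All copies through earlier edges already lie in $C_{i-1}$, so $a_1 \le \dots \le a_\ell \le e_H \ell$. There are at most $\binom{e_H \ell + \ell}{\ell} \le 4^{e_H \ell}$ such sequences.

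Fix $a_i$ and a possible $C_{i-1} \subseteq K_n$, together with its list. Let $W$ be the sum of $p^{e_{C_i} - e_{C_{i-1}}}$ over all possible $H_i \subseteq K_n$. We split $W$ according to the proper subgraph $I$ of $H$ that corresponds to $H_i \cap C_{i-1}$.
\begin{itemize}
\item If $v_I = 2$, then the intersection is the edge in position $a_i$. These terms contribute at most $2 e_H n^{v_H - 2} p^{e_H - 1} \le 2 e_H c_0$ in total.
\item If $v_I \ge 3$, then $e_H - e_I > \mu (v_H - v_I)$, as $H$ is strictly $2$-balanced. Each of the boundedly many such $I$ contributes at most $(v_H \ell)^{v_I} n^{v_H - v_I} p^{e_H - e_I} = o(1)$.
\end{itemize}
Thus $W \le 3 e_H c_0$ for large $n$. Summing over $C_0$, over the sequence $(a_i)$, and over $H_1, \dots, H_\ell$, we find that a cluster with more than $v_H \ell$ vertices exists with probability at most
\[ n^2 \cdot 4^{e_H \ell} \cdot (3 e_H c_0)^\ell = n^2 \cdot 8^{-\ell} \le 1/n. \qedhere \]
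\end{proof}

\end{document}
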